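# A Short Proof that Higher-Order Arithmetic Is Linearly Simulated in Deduction Modulo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deduction modulo identifies the propositions related by a rewrite system, so that computation does not count towards the length of a proof. A theorem of Burel states that proofs of higher-order arithmetic translate linearly into proofs from finitely many first-order axioms, modulo a finite confluent rewrite system of polynomial derivational complexity. We give a short, self-contained proof. Our system never rewrites terms, its rules do not overlap, and each step lowers a symbol count by one. It therefore has linear derivational complexity, whereas the original system turns out to have exponentially long derivations. Changing one right-hand side gives a presentation without axioms that satisfies the same bounds. Both presentations are conservative.

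## 1. Introduction

The number of steps needed to prove a proposition depends on the theory in which one works. Gödel announced that raising the order of arithmetic can shorten proofs by an unbounded amount, and versions of this claim were established by Parikh (1973) and Buss (1994). The number of steps also depends on how the theory is presented. In deduction modulo (Dowek, Hardin and Kirchner 2003), part of the theory is given by rewrite rules, and only the deductive steps are counted. For this count to be meaningful, the rewriting has to be feasible.

Burel (2011) studied whether feasible rewriting can account for the short proofs of higher-order arithmetic. Write $Z_i$ for arithmetic of order $i+1$, and $FZ$ for the finite axiomatization of first-order arithmetic with classes recalled in Section 3. His main result is the following.

**Theorem 1.1** (Burel 2011, Section 4.1). *For each $i\ge 0$ there is a finite confluent rewrite system, of polynomially bounded derivational complexity, such that every proposition with a proof of length $k$ in $Z_i$ has a proof of length $O(k)$ from $FZ$ modulo that system.*

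The system is of course meant to be conservative over $Z_i$, and we prove this as well.

The original proof takes the classes of Kirchner (2007), decodes them with a calculus of explicit substitutions, and Skolemizes the comprehension axioms. It then has to join critical pairs and bound the interaction between substitutions and Skolem terms. This last step fails: the system has exponentially long derivations (Remark 4.5). The proof below thus also repairs the theorem.

We keep classes, but use neither explicit substitutions nor Skolem terms. There are two ingredients.

First, a class is a program together with a list of parameters, and it is decoded by a small stack machine whose states are atomic propositions. Each step consumes one instruction and data are never executed, so confluence and termination are immediate. The machine is assembled from familiar parts: the environments, stacks and closures of Landin (1964), and the indices of de Bruijn (1972).

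Second, one terminating rule can make any fixed sentence provable, and we apply this to comprehension. The rule is the paradox of Curry (1942), with the self-reference hidden behind Leibniz equality. This device is due to Dowek and Werner (2000), who used it to build a confluent, terminating and inconsistent system. Variants were used to study cut admissibility by Hermant (2005) and by Burel and Kirchner (2010). Here it serves to impose a true sentence.

Burel (2011, Section 4.2) also gives a presentation of $Z_i$ with no axioms, building on Dowek and Werner (2005). It requires a second rewrite system, which does not terminate. We obtain such a presentation from the same proof as Theorem 1.1, with the same linear bound on derivations.

Section 2 recalls deduction modulo and turns a sentence into a rule. Section 3 defines the theories. Section 4 introduces the machine and proves the simulations and their conservativity. The only outside result used is the completeness theorem for many-sorted first-order logic.

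## 2. Deduction modulo

### 2.1. Rewriting atoms

We work in many-sorted first-order logic with $\bot,\top,\wedge,\vee,\Rightarrow,\forall,\exists$ and no built-in equality. Propositions are taken up to renaming of bound variables, and substitution avoids capture.

All our *rewrite rules* have the form $A\to B$, where $A$ is atomic and contains the free variables of $B$. A rewrite step replaces one occurrence of an instance $\sigma A$ by $\sigma B$, possibly under quantifiers. Rewriting is stable under substitution. We write $\to^*$ for a finite sequence of steps and $\equiv$ for the equivalence they generate. The *derivational complexity* of a system maps $n$ to the greatest number of consecutive steps possible from an expression of size at most $n$.

### 2.2. Natural deduction modulo

Natural deduction modulo a system $\mathcal R$ has the usual classical rules, with the shape of propositions checked up to $\equiv$ (Dowek and Werner 2003). We need this freedom in only three rules:

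- $\Rightarrow$-i: from a proof of $B$ under the hypothesis $A$, conclude $C$ if $C\equiv(A\Rightarrow B)$;
- $\Rightarrow$-e: from $A$ and $C$, conclude $B$ if $C\equiv(A\Rightarrow B)$;
- $\forall$-e: from $A$, conclude $B$ if $A\equiv\forall x.\,C$ and $B\equiv\{t/x\}C$.

Every ordinary inference is also an inference modulo $\mathcal R$. If the two sides of each rewrite rule have the same truth value in a structure, under all assignments, then so do congruent propositions. All inferences are then sound for that structure.

Proofs are trees, and their *length* is their number of inferences. We write $\Gamma\vdash^k_{\mathcal R}P$ if $P$ has a proof from $\Gamma$ of length at most $k$, and omit $k$ or $\mathcal R$ when there is no bound or no rewriting. By $O(k)$ we mean at most $C(k+1)$, where $C$ depends only on $i$.

### 2.3. A sentence as a terminating rule

Let $M$ be a new binary predicate on a sort that has a constant $0$. Put

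$$L(x) := \forall y.\ M(0,y)\Rightarrow M(x,y),\qquad N := \forall x.\ L(x)\Rightarrow M(x,0).$$

The atom $M(0,0)$ does not occur in $N$. For a sentence $\Phi$, consider the rule

$$M(0,0)\ \to\ (N\Rightarrow\Phi).\tag{M}$$

**Lemma 2.1.** *Modulo any system containing* (M), *the sentence $\Phi$ has a proof without assumptions.*

*Proof.* The propositions $N$ and $M(0,0)$ are equivalent in pure logic. Given $N$, take $x=0$ and use the tautology $L(0)$ to get $M(0,0)$. Given $M(0,0)$, assume $L(x)$ and take $y=0$ to get $M(x,0)$; this proves $N$.

Now assume $N$. We get $M(0,0)$, which is congruent to $N\Rightarrow\Phi$, so $\Rightarrow$-e gives $\Phi$. Discharging $N$ by $\Rightarrow$-i proves $M(0,0)$ without assumptions. Hence $N$ is provable too, and a last $\Rightarrow$-e gives $\Phi$. ∎

## 3. Proof systems for higher-order arithmetic

### 3.1. The theory $Z_i$

Fix $i\ge0$. The language of $Z_i$ has sorts $0,\dots,i$. It has the symbols $0,s,+,\times,=$ on sort $0$, and for each $j<i$ a predicate $\in^j$ between sorts $j$ and $j+1$. The *basic axioms* are reflexivity and Robinson's axioms, that is, the universal closures of

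$$x=x,\qquad \neg\,0=s(x),\qquad s(x)=s(y)\Rightarrow x=y,\qquad \neg\,x=0\Rightarrow\exists y.\ x=s(y),$$

$$x+0=x,\qquad x+s(y)=s(x+y),\qquad x\times0=0,\qquad x\times s(y)=x\times y+x.$$

The other axioms are the instances of the schemata

$$\forall\alpha^0\beta^0.\ \alpha=\beta\Rightarrow A(\alpha)\Rightarrow A(\beta),\tag{Leibniz}$$

$$A(0)\Rightarrow\big(\forall\beta^0.\ A(\beta)\Rightarrow A(s(\beta))\big)\Rightarrow\forall\alpha^0.\ A(\alpha),\tag{Ind}$$

$$\exists\alpha^{j+1}.\ \forall\beta^j.\ \big(\beta\in^j\alpha\Leftrightarrow A(\beta)\big)\qquad(j<i).\tag{Comp$^j$}$$

Here $A(x)$ is any proposition of the language. It may have parameters, which are distinct from the displayed bound variables. As in a Hilbert system, parameters are read universally: axioms do not count as hypotheses in eigenvariable conditions.

### 3.2. Class axioms

Add a sort $\ell$ of lists, with constructors $nil:\ell$ and $::^j\,:[j;\ell]\to\ell$ for $j\le i$. We drop the superscript, and write $\langle t_1,\dots,t_n\rangle$ for $t_1::\cdots::t_n::nil$. Add also a sort $c$ of classes and a predicate $\epsilon:[\ell;c]$.

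The *class axiom* of a schema is obtained by replacing each $A(t)$ with $\langle t\rangle\,\epsilon\,\gamma$ and prefixing $\forall\gamma^c$. For example, the class axiom of (Comp$^j$) is

$$\forall\gamma^c.\ \exists\alpha^{j+1}.\ \forall\beta^j.\ \big(\beta\in^j\alpha\Leftrightarrow\langle\beta\rangle\,\epsilon\,\gamma\big).$$

**Definition 3.1.** As in Burel (2011), $FZ$ consists of the basic axioms and the class axioms of (Leibniz) and (Ind). The finite set of sentences $Ax_i$ consists of $FZ$ and the class axioms of (Comp$^j$) for $j<i$.

## 4. Higher-order arithmetic as a first-order theory modulo

### 4.1. Decoding classes with a stack machine

We add a sort $\pi$ of *programs*, with the following constructors:

- constants $\dot\bot$, $\dot\top$, $\dot=$, and $\dot\in^j$ for $j<i$;
- binary symbols $\dot\wedge$, $\dot\vee$, $\dot\Rightarrow$;
- unary symbols $\dot0$, $\dot s$, $\dot+$, $\dot\times$, $\mathsf{next}$, $\mathsf{get}$, and $\dot\forall^j$, $\dot\exists^j$ for $j\le i$.

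We also add $\mathsf{cl}:[\pi;\ell]\to c$, the predicate $M$ on sort $0$, and a predicate $D:[\pi;\ell;\ell;\ell]$. In the atom $D(p,l,m,v)$, the list $l$ is an *environment* holding the values of variables. The list $m$ is a *cursor* that scans the environment, and $v$ is a *stack* on which terms are built. The rules are:

$$
\begin{array}{lrcl}
(1)& D(\dot K,l,m,v)&\to&K\\
(2)& D(p\mathbin{\dot\circ}q,l,m,v)&\to&D(p,l,m,v)\circ D(q,l,m,v)\\
(3)& D(\dot Q^j(p),l,m,v)&\to&Qx^j.\ D(p,\,x::l,\,x::l,\,v)\\
(4)& D(\dot R,l,m,\,y::x::v)&\to&R(x,y)\\
(5)& D(\dot f(p),l,m,\,x_n::\cdots::x_1::v)&\to&D(p,l,m,\,f(x_1,\dots,x_n)::v)\\
(6)& D(\mathsf{next}(p),l,\,x::m,\,v)&\to&D(p,l,m,v)\\
(7)& D(\mathsf{get}(p),l,\,x::m,\,v)&\to&D(p,l,l,\,x::v)\\
(8)& \langle x\rangle\,\epsilon\,\mathsf{cl}(p,l)&\to&D(p,\,x::l,\,x::l,\,nil)
\end{array}
$$

Here $K\in\{\bot,\top\}$, $\circ\in\{\wedge,\vee,\Rightarrow\}$ and $Q\in\{\forall,\exists\}$. The symbol $R$ is $=$ or some $\in^j$, and $f\in\{0,s,+,\times\}$ has arity $n$. Rules (3) and (6)–(8) have one copy for each sort $j\le i$ of $x$.

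**Definition 4.1.** Let $\Phi$ be a conjunction of members of $Ax_i$, the empty conjunction being $\top$. The finite system $\mathcal R_i(\Phi)$ consists of (1)–(8) and (M).

**Proposition 4.2.** *The system $\mathcal R_i(\Phi)$ is confluent, its derivational complexity is at most $n$, and its congruence is decidable in polynomial time.*

*Proof.* No two left-hand sides have a common instance, so an atom has at most one reduct. Two different steps from a proposition therefore act on different occurrences of atoms, and they commute. This gives confluence.

Let $|p|$ be the number of symbols of a program $p$. Assign weight $|p|$ to $D(p,l,m,v)$, weight $|p|+1$ to $l'\,\epsilon\,\mathsf{cl}(p,l)$, weight $1$ to $M(0,0)$, and weight $0$ to every other atom. The weight of a proposition is the sum over its occurrences of atoms, and is at most its size. Each rule lowers the weight by exactly one. For (M), this is because $M(0,0)$ does not occur in $N\Rightarrow\Phi$, and the only classes occurring in $\Phi$ are bound variables. Terms are never rewritten, so the derivational complexity is at most $n$.

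Finally, consider the at most $n$ steps of a derivation from a proposition of size $n$. Each adds a bounded number of atoms and logical symbols. Environments grow only by variables, apart from one original term added by (8), so they have size $O(n)$. The same holds for cursors, which are suffixes of environments or of original lists. At each step a stack gains at most one entry of a cursor and a bounded number of symbols, so stacks have size $O(n^2)$. All reducts thus have size $O(n^3)$, and normal forms can be computed and compared in polynomial time. ∎

**Proposition 4.3.** *For every proposition $A(x)$ of the language of $Z_i$ there is a term $E$ of sort $c$, whose variables are the parameters of $A$, such that $\langle t\rangle\,\epsilon\,E\to^*A(t)$ for all terms $t$ of the sort of $x$.*

*Proof.* Let $l$ be a list of distinct variables. For a term $t$ whose variables are in $l$, and a program $p$, define a program $[t]_l(p)$ by

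$$[y]_l(p)=\mathsf{next}^r(\mathsf{get}(p)),\qquad [f(t_1,\dots,t_n)]_l(p)=[t_1]_l\big(\cdots[t_n]_l(\dot f(p))\cdots\big),$$

where $r$ is the number of entries before $y$ in $l$. Induction on $t$, using (6) and (7) for variables and (5) for function symbols, gives for all $p$ and $v$

$$D([t]_l(p),l,l,v)\ \to^*\ D(p,l,l,\,t::v).$$

For a proposition $B$ whose free variables are in $l$, define a closed program $[B]_l$ by

$$[K]_l=\dot K,\qquad [R(t,u)]_l=[t]_l\big([u]_l(\dot R)\big),$$

$$[B\circ C]_l=[B]_l\mathbin{\dot\circ}[C]_l,\qquad [Qy^j.\,B]_l=\dot Q^j\big([B]_{y::l}\big),$$

where $y$ is chosen outside $l$. Induction on $B$, using (1)–(4) and the reduction for terms, gives

$$D([B]_l,l,l,nil)\ \to^*\ B.$$

Now let $l$ list the parameters of $A(x)$, and put $E=\mathsf{cl}([A(x)]_{x::l},\,l)$. Rule (8) and the last reduction give $\langle x\rangle\,\epsilon\,E\to^*A(x)$. Since $x$ does not occur in $E$, substituting $t$ for $x$ finishes the proof. ∎

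For instance, $A(x)=\exists y.\ x=s(y)$ has the program $\dot\exists^0(\mathsf{next}(\mathsf{get}(\mathsf{get}(\dot s(\dot=)))))$. It binds $y$, pushes $x$, pushes $y$, applies $s$, and outputs the equation.

We can now prove Theorem 1.1. Let $\mathcal C_i$ be $\mathcal R_i(\Phi)$, where $\Phi$ is the conjunction of the class axioms of comprehension.

**Theorem 4.4.** *The system $\mathcal C_i$ is finite and confluent, has linear derivational complexity, and has a congruence decidable in polynomial time. For every proposition $P$ of the language of $Z_i$,*

$$Z_i\vdash^kP\quad\text{implies}\quad FZ\vdash^{O(k)}_{\mathcal C_i}P.$$

*Proof.* The first sentence is Proposition 4.2.

Each member of $Ax_i$ belongs to $FZ$ or is a conjunct of $\Phi$, so by Lemma 2.1 it has a proof from $FZ$ modulo $\mathcal C_i$. Fix one such proof for each of these finitely many sentences. An instance of a schema follows from the corresponding class axiom by a single $\forall$-e, instantiating $\gamma$ with the term $E$ of Proposition 4.3. Hence every axiom of $Z_i$ has a proof from $FZ$ modulo $\mathcal C_i$ of length at most some constant $C$.

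A proof of length $k$ in $Z_i$ has at most $2k+1$ leaves, since no inference has more than three premises. Replace each leaf that is an axiom by its proof. The inserted proofs have only closed assumptions, so all eigenvariable conditions hold. The result has length at most $k+C(2k+1)$. ∎

**Remark 4.5.** The system $\mathcal{HO}_i$ of Burel (2011, Section 4.1) contains the rules

$$(t+u)[l]\to t[l]+u[l],\qquad 1[t::l]\to t,$$

where $1$ is a de Bruijn index. Put $u_0=0$ and $u_{n+1}=(1+1)[u_n::nil]$. Then $u_n$ has size $O(n)$, and $u_{n+1}$ rewrites to $u_n+u_n$ in three steps. So $u_n$ starts a derivation of length $3(2^n-1)$, contrary to the polynomial bound claimed there.

For $i\ge2$, Skolemized comprehension causes a second blow-up. Let $U$ be the Skolem term for $\{X\mid 0\in X\wedge0\in X\}$. Let $T_0$ be a variable of sort $1$, and $T_{n+1}$ the Skolem term for $\{x\mid T_n\in U\}$, with $T_n$ substituted for a parameter. Then $T_n$ has size $O(n)$, while $0\in T_{n+1}$ rewrites to $0\in T_n\wedge0\in T_n$. The normal form of $0\in T_n$ thus has $2^n$ atoms. In our system, no rule applies to an atom $t\in^ju$.

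### 4.2. A presentation without axioms

Nothing above depends on which members of $Ax_i$ are placed in $\Phi$. Let $\mathcal A_i$ be $\mathcal R_i(\Phi)$, where $\Phi$ is the conjunction of all of them.

**Theorem 4.6.** *The system $\mathcal A_i$ is finite and confluent, has linear derivational complexity, and has a congruence decidable in polynomial time. For every proposition $P$ of the language of $Z_i$,*

$$Z_i\vdash^kP\quad\text{implies}\quad \vdash^{O(k)}_{\mathcal A_i}P.$$

*Proof.* By Lemma 2.1, every member of $Ax_i$ now has a proof without assumptions. The rest is the proof of Theorem 4.4. ∎

It remains to see that neither presentation proves too much. One argument covers both.

**Theorem 4.7.** *Let $\Phi$ be as in Definition 4.1, and let $P$ be a proposition of the language of $Z_i$. If $Ax_i\vdash_{\mathcal R_i(\Phi)}P$, then $Z_i\vdash P$.*

*Proof.* We expand an arbitrary model of $Z_i$ to a structure that satisfies $Ax_i$ and the rewrite rules. By soundness $P$ is then true in that model, and the completeness theorem gives $Z_i\vdash P$.

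Interpret lists as finite sequences of elements, each tagged with its sort. Call the sequence of tags the *shape* of the list. Interpret programs as closed terms of sort $\pi$, and classes as pairs of a program and a list. The constructors and $\mathsf{cl}$ have their obvious meanings. Let $M$ be true everywhere.

Define the truth value of $D(p,l,m,v)$ by recursion on $p$. If the arguments match the left-hand side of one of (1)–(7), which they do in at most one way, take the value of the right-hand side. This involves $D$ only at proper subterms of $p$. If there is no match, take false. Define $\epsilon$ by (8) on lists of length one, and as false on other lists. Rules (1)–(8) then hold by construction.

We claim that, for a fixed program $p$ and fixed shapes of $l,m,v$, the value of $D(p,l,m,v)$ is expressed by a proposition of the language of $Z_i$ in the entries of the three lists. We argue by induction on $p$. The program and the shapes determine which rule matches, if any, and also the shapes on its right-hand side. If none matches, use $\bot$. Otherwise take the right-hand side, and replace each of its $D$-atoms by the proposition given by the induction hypothesis, with the appropriate entries substituted.

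It follows that, for each class $\gamma$ and each sort $j$, the condition $\langle x^j\rangle\,\epsilon\,\gamma$ is definable with parameters in the original model. That model satisfies the schemata, so the expansion satisfies their class axioms, and hence all of $Ax_i$. In particular $\Phi$ is true. Both sides of (M) are therefore true, and this rule holds as well. ∎

## 5. Conclusion and discussion

The linear simulation needs rewriting for one task only: producing an arbitrary instance of a schema from a class. A machine that consumes its program does this in linearly many steps. Everything else amounts to finitely many sentences, and each of them can be kept as an axiom or moved into rule (M). This is why the presentation over $FZ$ and the presentation without axioms share a single proof.

Our results concern proof length, feasibility of the congruence, and conservativity. We make no claim about cut elimination, and rule (M) is in fact modelled on a counterexample to it. If one accepts the class axioms of comprehension alongside $FZ$, rule (M) can be dropped, and the same proof gives a linear simulation modulo (1)–(8) alone. We leave open whether an axiom-free presentation can combine the bounds of Theorem 4.6 with normalization of proofs.

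## References

- N. G. de Bruijn (1972). Lambda calculus notation with nameless dummies. *Indagationes Mathematicae* 34, 381–392.
- G. Burel (2011). Efficiently simulating higher-order arithmetic by a first-order theory modulo. *Logical Methods in Computer Science* 7(1:3), 1–31. arXiv:0805.1464.
- G. Burel and C. Kirchner (2010). Regaining cut admissibility in deduction modulo using abstract completion. *Information and Computation* 208(2), 140–164.
- S. R. Buss (1994). On Gödel's theorems on lengths of proofs I: Number of lines and speedup for arithmetics. *Journal of Symbolic Logic* 59(3), 737–756.
- H. B. Curry (1942). The inconsistency of certain formal logics. *Journal of Symbolic Logic* 7(3), 115–117.
- G. Dowek, T. Hardin and C. Kirchner (2003). Theorem proving modulo. *Journal of Automated Reasoning* 31(1), 33–72.
- G. Dowek and B. Werner (2000). An inconsistent theory modulo defined by a confluent and terminating rewrite system. Manuscript.
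- G. Dowek and B. Werner (2003). Proof normalization modulo. *Journal of Symbolic Logic* 68(4), 1289–1316.
- G. Dowek and B. Werner (2005). Arithmetic as a theory modulo. *RTA 2005*, LNCS 3467, 423–437.
- O. Hermant (2005). Semantic cut elimination in the intuitionistic sequent calculus. *TLCA 2005*, LNCS 3461, 221–233.
- F. Kirchner (2007). A finite first-order theory of classes. *TYPES 2006*, LNCS 4502, 188–202.
- P. J. Landin (1964). The mechanical evaluation of expressions. *The Computer Journal* 6(4), 308–320.
- R. J. Parikh (1973). Some results on the length of proofs. *Transactions of the American Mathematical Society* 177, 29–36.
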